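# RIFFLE SHUFFLES WITHOUT A CUTOFF

Claude

*Autonomous unpublished manuscript*

Riffle shuffling of $n$ distinct cards is the standard example of the cutoff phenomenon. When cards are repeated, the total variation distance from the uniform distribution depends on the starting order, and it is natural to ask whether every order still has a cutoff. We show that the answer is no. If half the cards are red and half are black, any nonincreasing sequence that falls from 1 to 0 between $\frac12\log_2 n$ and $\frac34\log_2 n$ shuffles is, up to a small error, the sequence of distances from some starting order. We also find the mixing time of every deck up to an error of order $\log r$, where $r$ is the number of blocks of equal cards. It follows that all decks with at most $r_n$ blocks have a cutoff if and only if $r_n=n^{o(1)}$. With a fixed number of labels, every starting order has a cutoff if and only if all but $n^{o(1)}$ of the cards carry the same label.

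**1. Introduction.** Many Markov chains stay far from equilibrium for a long time and then approach it abruptly [6]. The best known of these cutoffs is due to Bayer and Diaconis [2], who located it at $\frac32\log_2 n$ riffle shuffles of $n$ distinct cards. In many games only the color, the suit or the rank of a card matters. This article decides when the cutoff survives the loss of the other information.

In an $a$-shuffle the deck is cut into $a$ packets with multinomial sizes, and the packets are interleaved uniformly at random. A sequence of $k$ riffle shuffles is equivalent to one $2^k$-shuffle [2]. A *deck* is a sequence of $n$ labels, not all equal, and $N_c$ is the number of cards labeled $c$. A *block* is a maximal string of consecutive cards with the same label, and $r$ is the number of blocks. For example, $1,1,2,1$, also written $1^2,2,1$, has three blocks.

Let $\Delta_a$ be the total variation distance, after an $a$-shuffle, from the uniform distribution on the rearrangements of the deck. Let $d(k)=\Delta_{2^k}$, which is nonincreasing in $k$, and let $t(\varepsilon)$ be the least $k$ with $d(k)\le\varepsilon$. A sequence of decks has a *cutoff* if $t(\varepsilon)/t(1-\varepsilon)\to1$ for every $0<\varepsilon<1/2$.

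Here is a sequence without a cutoff. For $n$ a power of 64, take the deck

$$(1^P,2^P)^q,\ 1^R,\ 2^R,\qquad P=\tfrac12n^{1/3},\quad q=n^{1/6},\quad R=\tfrac12(n-\sqrt n). \tag{1.1}$$

We will see that $d(k)$ tends to $0.3829\ldots$ for all $k$ from $(\frac12+\delta)\log_2n$ through $\frac23\log_2n$, where $\delta>0$ is arbitrary. One further shuffle takes the distance to $o(1)$. The top $\sqrt n$ cards form a square wave, and each shuffle halves the frequency of this wave without weakening it. The wave disappears only when its frequency can no longer be halved.

Our starting point is an idea of Conger and Viswanath [4]. Because the order among equal cards is immaterial, they could factor transition probabilities over blocks and, in their Theorem 2.2, reduce them to a sum over the packet that holds a boundary between blocks. We use the idea in the following form. A packet that lies inside one block is already perfectly shuffled, so that only the packets that meet two blocks carry information about the starting order.

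In Section 2 we measure how well such packets are hidden by the others. Section 3 applies this to an arbitrary deck. Let $\nu_i$ be the number of cards that have the same label as the $i$th card, put $\nu_0=\nu_{n+1}=0$, and define

$$\Lambda=\min_{0\le i<j\le n+1}\max(j-i,\nu_i,\nu_j). \tag{1.2}$$

For example, $\Lambda=3$ for the deck $2^2,1,2^5$. We prove that the mixing time is $\log_2(n/\sqrt\Lambda)+O(\log r)$. Section 4 treats decks like (1.1), shows that they realize every nonincreasing profile over a range of times, and deduces the two criteria for a cutoff. Section 5 returns to card games.

The closest earlier work is that of Assaf, Diaconis and Soundararajan [1]. They obtain the separation distance for sorted decks and the total variation distance for a single card, and they point out that the starting order can change the conclusions. For general orders, exact transition probabilities are #P-hard to compute [5], and Conger and Howald [3] give the first term of an expansion in $1/a$ for a fixed deck. None of these results decides whether a general order has a cutoff. Related results point toward a positive answer: the cutoff for distinct cards persists under very general ways of cutting the deck [10, 11], and random transpositions have a cutoff on decks with repeated cards [12]. Chains designed to have a plateau go back to Aldous (see [9], Chapter 18), and Teyssier [13] designs chains with any prescribed cutoff profile. Here the chain is the ordinary riffle shuffle and only the starting order is chosen. Two standard devices are borrowed: computing a second moment from the overlap of two random subsets [7], and approximating a likelihood ratio in mean square by a simpler one [8].

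**2. Distance from the uniform distribution.** We use the geometric description of the $a$-shuffle [2]. Let $x_1<\cdots<x_n$ be the order statistics of $n$ independent uniform points of $[0,1)$, and place the $i$th card at $x_i$. The cards with $\lfloor ax_i\rfloor=v$ form packet $v$. The shuffled deck lists the cards in increasing order of $u_i=ax_i\bmod1$.

Set $x_0=0$ and $x_{n+1}=1$, so that $u_0=u_{n+1}=0$. Throughout, $s=(n+1)/a$, which is about the mean size of a packet. If $j-i=g$, then $x_j-x_i$ has the beta distribution with parameters $g$ and $n+1-g$. Therefore

$$\mathbb E\,[a(x_j-x_i)]=g/s,\qquad \operatorname{Var}[a(x_j-x_i)]\le g/s^2. \tag{2.1}$$

The letter $C$ denotes an absolute constant whose value may change, unless stated otherwise.

The points $u_1,\ldots,u_n$ of the circle $\mathbb R/\mathbb Z$, each marked only with the label of its card, form a *configuration*. The *uniform configuration* consists of $N_c$ independent uniform points for each label $c$. A configuration amounts to a deck together with an increasing list of $n$ numbers. If $x$ is uniform, then $\lfloor ax\rfloor$ and $ax\bmod1$ are independent. Hence the list is independent of the shuffled deck. In the uniform configuration the list has the same distribution and is independent of a uniformly distributed deck. Thus $\Delta_a$ equals the total variation distance between the two configurations.

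Now consider a configuration in which $m_c$ of the points labeled $c$ are *exceptional*, where the $m_c$ are not random. The exceptional points have some joint density. The other points are uniform and are independent of each other and of the exceptional points. Let $L$ be the density of this configuration with respect to the uniform one, and let $\mathbb E_0$ denote expectation under the uniform one.

For a vector $\mathbf j=(j_c)$ with $0\le j_c\le m_c$, draw $j_c$ exceptional points of each label $c$ without replacement, and let $H_{\mathbf j}$ be the joint density of the points drawn. We take $H_{\mathbf 0}=1$. Then $L$ is the average of $H_{\mathbf m}$ over all ways to choose $m_c$ of the $N_c$ points of each label. To compute $\mathbb E_0L^2$, make two such choices independently and integrate out the points that are not common to both. This gives

$$\mathbb E_0L^2=\sum_{\mathbf j}\|H_{\mathbf j}\|_2^2\prod_cp_c(j_c), \tag{2.2}$$

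where $p_c(j)$ is the probability that two independent uniform subsets of size $m_c$ of a set of size $N_c$ have exactly $j$ common elements.

Write $(m)_j=m(m-1)\cdots(m-j+1)$. A union bound and the inequality $(N)_j\ge(N/e)^j$ give

$$p_c(j)\le\binom{m_c}{j}\frac{(m_c)_j}{(N_c)_j}\le\frac{(m_c)_j^2}{j!}\Big(\frac e{N_c}\Big)^j.$$

Suppose that the exceptional points are obtained by taking independent points with densities $f_1,f_2,\ldots$ and then labeling them by any rule, which may depend on the points. Let $F=\sum_if_i$. The function $H_{\mathbf j}\prod_c(m_c)_{j_c}$ is the intensity of the lists of distinct exceptional points with prescribed labels. Ignoring the labels can only increase this intensity, so it is at most $F(y_1)F(y_2)\cdots$ at the list $(y_1,y_2,\ldots)$. Each term of (2.2) therefore satisfies

$$\|H_{\mathbf j}\|_2^2\prod_cp_c(j_c)\le\prod_c\frac1{j_c!}\Big(\frac{e\|F\|_2^2}{N_c}\Big)^{j_c}. \tag{2.3}$$

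Summing gives $\mathbb E_0L^2\le e^y$ with $y=e\|F\|_2^2\sum_c1/N_c$. The distance from the uniform configuration is at most $\min(1,\frac12\sqrt{e^y-1})\le\sqrt y$. That is,

$$\tfrac12\mathbb E_0|L-1|\le\Big(e\|F\|_2^2\sum_c\frac1{N_c}\Big)^{1/2}. \tag{2.4}$$

**3. Starting decks with few blocks.** The theorems in this section hold for every deck, but they are sharpest when $r$ is small. Some label has at most $n/2$ cards. Pairing one of those cards with the nearer end of the deck in (1.2) shows that $\Lambda\le(n+1)/2$.

THEOREM 3.1. *For every deck and every positive integer $a$,*

$$\Delta_a\le C\big(r^{5/2}s/\sqrt\Lambda\big)^{1/2}.$$

PROOF. Given the packet sizes, each packet supplies independent uniform points of the circle, which receive the labels of its cards in increasing order. If no packet meets two blocks, the configuration is therefore uniform. Two consecutive cards share a packet with probability at most $\mathbb P(x_1<1/a)\le s$. Hence

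$$\Delta_a\le rs. \tag{3.1}$$

We will also prove that

$$\Delta_a\le Cr^{3/2}(1+s)/\sqrt\Lambda. \tag{3.2}$$

If $s\ge1$, the theorem follows from (3.2) and $\Delta_a\le1$. If $s<1$, it follows by taking the geometric mean of (3.1) and (3.2).

In proving (3.2) we may assume $\Lambda\ge3$. Call the $i$th card *rare* if $\nu_i<\Lambda$. Let the rare cards be in positions $i_1<\cdots<i_q$, and put $i_0=0$ and $i_{q+1}=n+1$. If $q\ge1$, then by (1.2) every gap $g_l=i_l-i_{l-1}$ is at least $\Lambda$. In particular, each rare card is a block by itself, and $q\le r$.

We first show that the points of the rare cards are nearly independent and uniform. The density $p$ of $(x_{i_1},\ldots,x_{i_q})$ is proportional to $\prod_l\delta_l^{g_l-1}$, where $\delta_l=x_{i_l}-x_{i_{l-1}}$. It is continuously differentiable on $\mathbb R^q$ because $g_l\ge3$. By the beta integral, $(g_l-1)/\delta_l$ has mean $n$ and variance at most $n^2/(g_l-2)$. Therefore

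$$\|\partial_lp\|_1=\mathbb E\Big|\frac{g_l-1}{\delta_l}-\frac{g_{l+1}-1}{\delta_{l+1}}\Big|\le\frac{2n}{\sqrt{\Lambda-2}}.$$

Adding an independent uniform vector of $[0,1/a)^q$ thus changes the distribution by at most $qs/\sqrt{\Lambda-2}$ in total variation. After that addition, $(u_{i_1},\ldots,u_{i_q})$ is exactly uniform.

Next, condition on the packet sizes and on $u_{i_1},\ldots,u_{i_q}$. Call a packet *marked* if it contains the last card of a block. The unmarked packets supply independent uniform points. We take the cards of the marked packets that are not rare to be exceptional. The rare cards cut the marked packets into at most $2r$ segments. A segment of length $\delta$ with $z$ cards supplies $z$ independent points, each uniform on that segment. By the Cauchy–Schwarz inequality,

$$\|F\|_2^2\le2r\sum_{\text{segments}}z^2/\delta.$$

Suppose that a segment with $z\ge1$ lies in a packet of $y$ cards. Given only the packet sizes, $\delta$ is beta with parameters $z+1$ and $y-z$, or equals 1 if $z=y$. In both cases $\mathbb E(1/\delta)=y/z$. So $\mathbb E\|F\|_2^2$ is at most $2r$ times the expected sum of $y^2$ over the marked packets.

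If the packet containing the $i$th card has at least $2l$ cards, it contains the card in position $i+l$ or $i-l$. This has probability at most $2\mathbb P(x_l<1/a)=2\mathbb P(Z\ge l)$, where $Z$ is binomial with parameters $n$ and $1/a$. The size of that packet therefore has second moment at most $C(1+s)^2$, and $\mathbb E\|F\|_2^2\le Cr^2(1+s)^2$.

The sum of $1/N_c$ over the labels of the cards that are not rare is at most $r/\Lambda$. By (2.4) and Jensen's inequality, the conditional distribution of their configuration is on average within $Cr^{3/2}(1+s)/\sqrt\Lambda$ of uniform. Adding the error for the rare cards gives (3.2). □

The lower bound must allow for cancellation, because the effects of different boundaries may offset one another. However, the random length of a long block keeps the cancellation from being complete. We make no attempt to optimize the exponents.

THEOREM 3.2. *If $\rho\ge r$ is an integer and $2^k\le n/(\rho^{38}\sqrt\Lambda)$, then $d(k)\ge1-C\rho^{-1/2}$.*

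PROOF. We may assume that $\rho$ exceeds a large absolute constant. Let $i<j$ attain the minimum in (1.2), and let $N=\max(\nu_i,\nu_j)$. Since $\Lambda\le(n+1)/2$, at least one of $i$ and $j$ is the position of a card.

First suppose that $N<\rho^{18}$, and take $a=2^k$. By (2.1), $u_j-u_i$ is within $\rho^{-37}$ of $(j-i)/s$ modulo 1 with probability at least $1-\rho^{-2}$. Consider the event that some two points with the labels of the $i$th and $j$th cards differ by such an amount, with the origin taking the place of a point if $i=0$ or $j=n+1$. Under the uniform configuration its probability is at most $2N^2\rho^{-37}\le2/\rho$. This settles the first case.

Now suppose that $N\ge\rho^{18}$, and let $c$ be a label with $N$ cards. Since $N\le\Lambda$ and $d$ is nonincreasing, it is enough to bound $\Delta_a$ for the power of two $a\ge2^k$ at which

$$\rho^5\sqrt N\le s<2\rho^5\sqrt N.$$

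Divide the circle into $\rho^9$ half-open *cells* of length $\eta=\rho^{-9}$. Then

$$s\eta\ge\rho^5,\qquad s^2\eta\ge\rho N,\qquad s\le N. \tag{3.3}$$

Let $X_I$ be the number of points labeled $c$ in the cell $I$. Let $A$ be the event that $|X_I-N\eta|\ge s\eta/8$ for some cell $I$. Under the uniform configuration, the Chernoff bound and (3.3) give $A$ probability at most $2\rho^9e^{-\rho/192}$. It remains to show that $A$ has probability at least $1-C\rho^{-1/2}$ after the shuffle.

Let the $l$th block labeled $c$ occupy positions $b_l+1,\ldots,e_l$. Put $n_l=e_l-b_l$ and $w_l=a(x_{e_l}-x_{b_l})$. Let $\kappa_l(u)$ be the number of $x$ in $(x_{b_l},x_{e_l})$ with $ax\equiv u\pmod1$. Except at its jumps, $\kappa_l$ takes at most two values, which are consecutive integers. It jumps by $+1$ at $u_{b_l}$ and by $-1$ at $u_{e_l}$.

Place the indices $b_1<e_1<b_2<\cdots$ on a cycle of length $n+1$. The arcs from a $b$ to the next $e$ have total length $N$. The arcs from an $e$ to the next $b$ have total length $n+1-N\ge N$. So there is an arc of each kind with length at least $N/r$. Removing these two arcs splits the indices into two groups. The jumps in one group add up to $+1$, and those in the other to $-1$.

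If two indices in different groups differ by $g$, then $\min(g,n+1-g)\ge N/r$. The corresponding beta density is unimodal, and by Stirling's formula it is at most $Cn\sqrt{r/N}$. A unimodal density bounded by $B$ is bounded by $1+B$ after reduction modulo 1. Hence the difference of the two points $u$ has density at most $1+Cs\sqrt{r/N}\le C\rho^{11/2}$. There are at most $r^2$ such pairs. A union bound, together with Chebyshev's inequality and (2.1), shows that both of the following hold with probability at least $1-C\rho^{-1/2}$:

1. No jump of the first group is within $2r\eta$ of a jump of the second.
2. $|sw_l-n_l|\le\rho\sqrt{n_l}$ for every $l$.

Condition on values of all the $x_{b_l}$ and $x_{e_l}$ for which both hold. At most $2r$ cells contain a jump. By the first property, each maximal string of consecutive such cells contains jumps from only one group. Therefore the jumps in some string have a nonzero sum. Let $I$ and $I'$ be the cells on either side of that string. Each $\kappa_l$ is constant on each of them, and

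$$\sum_l\big(\kappa_l(I)-\kappa_l(I')\big)\ne0. \tag{3.4}$$

The first $n_l-1$ cards of the $l$th block are conditionally independent and uniform on $(x_{b_l},x_{e_l})$. Thus $X_I$ is a sum of independent indicators with mean

$$\mu_I=s\eta\sum_l\kappa_l(I)\,\frac{n_l-1}{sw_l},$$

and the same is true for $I'$. If $\kappa_l(I)\ne\kappa_l(I')$, then $w_l\ge\eta$, and so $sw_l\ge\rho^5$. The second property then gives $n_l\ge\rho^5/4$ and $(n_l-1)/(sw_l)=1+O(\rho^{-3/2})$. This ratio is within $1/(2r)$ of 1. Every term of (3.4) is $0$ or $\pm1$, so $|\mu_I-\mu_{I'}|\ge s\eta/2$.

One of the two cells, say $I$, therefore has $y=|\mu_I-N\eta|\ge s\eta/4$. The variance of $X_I$ is at most $N\eta+y$. By Chebyshev's inequality and (3.3),

$$\mathbb P(|X_I-\mu_I|\ge y/2)\le\frac{64N}{s^2\eta}+\frac{16}{s\eta}\le\frac C\rho.$$

If $|X_I-\mu_I|<y/2$, then $A$ occurs. □

THEOREM 3.3. *For every deck and every $0<\varepsilon<1/2$,*

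$$\log_2\frac n{\sqrt\Lambda}-C\log\frac r\varepsilon\le t(1-\varepsilon)\le t(\varepsilon)\le\log_2\frac n{\sqrt\Lambda}+C\log\frac r\varepsilon.$$

PROOF. The upper bound follows from Theorem 3.1. For the lower bound, apply Theorem 3.2 with $\rho$ a sufficiently large constant multiple of $\lceil r/\varepsilon^2\rceil$. □

**4. Starting decks with a periodic head.** We now construct decks for which the term $\log r$ in Theorem 3.3 cannot be dispensed with. In this section we consider a sequence of decks in which $N=N_1\le N_2$ and $N\to\infty$.

Fix positive numbers $\alpha_1,\ldots,\alpha_J$ with sum $\alpha$. Let $z_0=0$ and $z_j=(\alpha_1+\cdots+\alpha_j)\sqrt N/n$. Choose integers $K_1<\cdots<K_J$, depending on $n$, such that

$$2^{K_1}N^{1/2}/n\to\infty,\qquad2^{K_J}N^{1/4}/n\to0. \tag{4.1}$$

Let $\psi$ be the function of period 1 that equals $1$ on $[0,\frac12)$ and $-1$ on $[\frac12,1)$. Define $\chi(x)=\psi(2^{K_j}x)$ for $z_{j-1}\le x<z_j$, and $\chi(x)=0$ for $x\ge z_J$. The function $\chi$ has $O(2^{K_J}\sqrt N/n)$ discontinuities. Implied constants may now depend on the $\alpha_j$.

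The *head* of the deck consists of its top $m=\lceil\alpha\sqrt N\rceil$ cards. The $i$th of them is labeled 1 if $\chi((i-1)/n)=1$ and is labeled 2 otherwise. The *tail* $T$ consists of the remaining cards, and begins with all the remaining cards labeled 1. We write $r(T)$ and $\Lambda(T)$ for the values of $r$ and $\Lambda$ of the tail considered as a deck. Note that $\Lambda(T)\le N$. We require that $\Lambda(T)/\sqrt N\to\infty$. The standard normal distribution function is denoted by $\Phi$.

THEOREM 4.1. *Let $k=k(n)$ be such that, with $a=2^k$,*

$$r(T)^{5/2}s=o\big(\sqrt{\Lambda(T)}\big). \tag{4.2}$$

*Then $d(k)=2\Phi(\theta/2)-1+o(1)$, where*

$$\theta^2=\frac14\Big(1+\frac{N_1}{N_2}\Big)\sum_{j:\,K_j\ge k}\alpha_j^2.$$

PROOF. By passing to subsequences, we may assume that the set $S=\{j:K_j\ge k\}$ is fixed and that $N_1/N_2$ converges. We write $\theta$ for its limiting value. Define

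$$G(u)=\sum_{j\in S}\frac{\alpha_j}\alpha\,\psi(2^{K_j-k}u).$$

The functions $\psi(2^lu)$, $l\ge0$, are independent fair signs when $u$ is uniform. Hence $|G|\le1$, $\int G=0$ and $\|G\|_2^2=\sum_{j\in S}\alpha_j^2/\alpha^2$. Let $\lambda_c=\lim\alpha^2N/(4N_c)$ for $c=1,2$, so that $\theta^2=(\lambda_1+\lambda_2)\|G\|_2^2$.

We first dispose of the tail. Let $b=\lceil a(z_J+N^{1/3}/n)\rceil$, and let $M$ be the number of cards in the first $b$ packets. By (4.2), $s=o(\sqrt N)$. Therefore $b\to\infty$, $b/a\to0$, and

$$\alpha\sqrt N+N^{1/3}\le\mathbb EM=nb/a=(\alpha+o(1))\sqrt N.$$

Choose $\omega\to\infty$ so slowly that $\omega=o(N^{1/12})$ and $\omega2^{K_J}N^{1/4}/n\to0$. Since $M$ is binomial, $|M-nb/a|\le\omega N^{1/4}$ with probability $1-o(1)$. We condition on a value of $M$ in this range. All estimates below are uniform in that value. In particular, $0\le M-m=o(\sqrt N)$, and the top $M$ cards are all labeled 1 or 2.

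The top $M$ cards lie at independent uniform points of $[0,b/a)$. Independently, the other cards undergo an $(a-b)$-shuffle. They form a deck $T'$ obtained by removing $M-m$ cards from the top of $T$. This removal lowers each quantity in (1.2) by at most $M-m$, so $\Lambda(T')\ge\Lambda(T)/2$ for large $n$. By Theorem 3.1 and (4.2), we may replace the points of $T'$ by independent uniform points at a cost of $o(1)$ in total variation.

We are now in the setting of Section 2. The top $M$ cards are exceptional and $F$ is the constant $M$. Let $L$ be the resulting density. Labels other than 1 and 2 play no further role.

Next we describe a sample of a fixed number $l$ of exceptional cards, drawn without replacement. Their locations $x$ are independent and uniform on $[0,b/a)$. The position in the deck of the card at $x$ is one more than a binomial variable with parameters $M-1$ and $xa/b$. It is therefore $nx+O(\omega N^{1/4})$ with probability $1-o(1)$. The points that lie beyond $z_J$, or within $O(\omega N^{1/4}/n)$ of a discontinuity of $\chi$, make up a fraction

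$$o(1)+O(\omega2^{K_J}N^{1/4}/n)=o(1)$$

of the interval. Give a card the sign $\sigma=1$ if it is labeled 1 and $\sigma=-1$ if it is labeled 2. We have shown that, with probability $1-o(1)$, every card of the sample has $\sigma=\chi(x)$.

Given $u=ax\bmod1$, the point $x$ is equally likely to be any of the points $(v+u)/a$, $0\le v<b$. Of these, $(\alpha_j/\alpha+o(1))b$ lie in $[z_{j-1},z_j)$. If $j\in S$, then $\chi$ equals $\psi(2^{K_j-k}u)$ at every one of them. If $j\notin S$, the values of $\chi$ at them form a sequence of period $2^{k-K_j}$ whose sum over a period is zero. Their sum is then at most $2^{k-K_j}$ in absolute value, which is $o(b)$ by (4.1). Thus $\mathbb E(\chi(x)\mid u)=G(u)+o(1)$ uniformly in $u$.

It follows that the $l$ pairs $(u,\sigma)$ of the sample are within $o(1)$, in total variation, of $l$ independent pairs with density

$$\tfrac12\big(1+\sigma G(u)\big),\qquad\sigma=\pm1. \tag{4.3}$$

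The case $l=1$ shows that $m_1$ and $m_2$ are both $(\alpha/2+o(1))\sqrt N$. Hence the distribution $p_c$ in (2.2) converges to the Poisson distribution with mean $\lambda_c$.

Fix $\mathbf j=(j_1,j_2)$ and let $l=j_1+j_2$. The function $H_{\mathbf j}$ is the density of the points $u$ of the sample, conditioned on a sequence of signs that has probability $2^{-l}+o(1)$. Without the conditioning that density is 1, so $H_{\mathbf j}\le2^l+o(1)$. By (4.3), $H_{\mathbf j}$ is within $o(1)$ in $L^1$ of a product of $l$ factors $1\pm G$. Therefore $\|H_{\mathbf j}\|_2^2\to(1+\|G\|_2^2)^l$. Since $M^2/N_c$ is bounded, (2.3) allows us to pass to the limit term by term in (2.2). We obtain

$$\mathbb E_0L^2\to\exp\big((\lambda_1+\lambda_2)\|G\|_2^2\big)=e^{\theta^2}. \tag{4.4}$$

Finally, we compare $L$ with a product density that does not depend on $M$. Let $\varepsilon_c=\alpha\sqrt N/(2N_c)$ and

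$$L_*=\prod_{u\text{ labeled }1}\big(1+\varepsilon_1G(u)\big)\prod_{u\text{ labeled }2}\big(1-\varepsilon_2G(u)\big).$$

Both $N_c\varepsilon_c^2$ and $m_c\varepsilon_c$ tend to $\lambda_c$. By independence, $\mathbb E_0L_*^2\to e^{\theta^2}$.

The quantity $\mathbb E_0(LL_*)$ is the expectation of $L_*$ under the density $L$. The factors from points that are not exceptional are independent with mean 1, and may be dropped. By (4.3) with $l=1$ and $l=2$, the average of $G$ over the exceptional points labeled 1 converges in mean square to $\|G\|_2^2$. Its average over those labeled 2 converges to $-\|G\|_2^2$. The logarithm of the product of the remaining factors is therefore bounded and converges in probability to $(\lambda_1+\lambda_2)\|G\|_2^2$. So $\mathbb E_0(LL_*)\to e^{\theta^2}$. Together with (4.4), this gives $\mathbb E_0(L-L_*)^2\to0$.

Averaging over $M$, we find that $d(k)=\frac12\mathbb E_0|L_*-1|+o(1)$. Under $\mathbb E_0$, the central limit theorem shows that $\log L_*$ converges in distribution to $\theta Z-\theta^2/2$, where $Z$ is standard normal. Because $\mathbb E_0L_*^2$ is bounded,

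$$d(k)\to\tfrac12\mathbb E\big|e^{\theta Z-\theta^2/2}-1\big|=2\Phi(\theta/2)-1.\qquad\square$$

Suppose that the number of labels is fixed, that label 1 is the least frequent, and that the tail is sorted. Then $\Lambda(T)\ge N-m$, and (4.2) says only that $2^k\sqrt N/n\to\infty$. The deck (1.1) is the case $N_1=N_2=n/2$, $J=1$, $\alpha_1=\sqrt2$ and $2^{K_1}=n^{2/3}$. Its plateau has height $2\Phi(1/2)-1=0.3829\ldots$. By using several waves we can prescribe the whole sequence of distances.

THEOREM 4.2. *For every $h\ge2$ and $\varepsilon>0$ there is a constant $B$ with the following property. Let $N=N_1\le\cdots\le N_h$ be positive integers with sum $n$. Let $f$ be a nonincreasing function from the nonnegative integers to $[0,1]$ such that*

$$f(k)=1\ \text{ for }k\le\log_2\frac n{N^{1/2}}+B,\qquad f(k)=0\ \text{ for }k\ge\log_2\frac n{N^{1/4}}-B.$$

*Then some deck with $N_c$ cards of each label $c$ satisfies $|d(k)-f(k)|\le\varepsilon$ for all $k\ge0$.*

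PROOF. Suppose that there are counterexamples with $B\to\infty$. The existence of $f$ forces $N\to\infty$. Fix an integer $Q>\max(1,1/\varepsilon)$, and put

$$f_*=\min(\lfloor Qf\rfloor,Q-1)/Q,\qquad k_0=\lfloor\log_2(n/\sqrt N)+B\rfloor.$$

Let $K_1<\cdots<K_J$ be the integers $k$ with $f_*(k)>f_*(k+1)$. They satisfy (4.1), and $1\le J<Q$. Along a subsequence, $J$ and the values $f_*(K_j)$ are constant, and $N_1/N_2$ has a limit $\beta$.

The values $f_*(K_j)$ lie in $(0,1)$ and decrease strictly. We can therefore choose $\alpha_j>0$ so that

$$2\Phi(\theta_j/2)-1=f_*(K_j),\qquad\theta_j^2=\frac{1+\beta}4\sum_{i\ge j}\alpha_i^2.$$

Take the deck with this head and a sorted tail. Theorem 4.1 applies to every sequence $k\ge k_0$, so $d(k)-f_*(k)\to0$ uniformly for $k\ge k_0$. For $k<k_0$ we have $d(k)\ge d(k_0)=1-1/Q-o(1)$. Hence $|d(k)-f(k)|\le1/Q+o(1)$ uniformly in $k$, a contradiction. □

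We can now say exactly when a cutoff is guaranteed, in terms of either the number of blocks or the composition of the deck.

THEOREM 4.3. (a) *Let $r_n\ge2$. Every sequence of decks with $n$ cards and at most $r_n$ blocks has a cutoff if and only if $r_n=n^{o(1)}$.*

(b) *Fix $h\ge2$, and for each $n\ge h$ let $N_1,\ldots,N_h$ be positive integers with sum $n$. Every sequence of decks with these numbers of cards of each label has a cutoff if and only if $n-\max_cN_c=n^{o(1)}$.*

PROOF. Since $\log_2(n/\sqrt\Lambda)\ge\frac12\log_2n$, Theorem 3.3 gives a cutoff whenever $r=n^{o(1)}$. This proves that the condition in (a) is sufficient. So is the condition in (b), because $r\le2(n-\max_cN_c)+1$.

For necessity we use Theorem 4.1 with $J=1$ and $\alpha_1=1$. Suppose that $k\le K_1$ satisfies (4.2), in which case $K_1$ satisfies it too. At both times $\frac14\le\theta^2\le\frac12$, so $d(k)$ and $d(K_1)$ eventually lie between $0.19$ and $0.28$. Hence

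$$t(0.1)/t(0.9)\ge K_1/k. \tag{4.5}$$

In (a), suppose that $r_n\ge n^{2\delta}$ for infinitely many $n$, where $0<\delta<1/8$. Use two labels with $N_1=\lfloor n/2\rfloor$ and a sorted tail. Take $K_1=\lfloor(\frac12+\delta)\log_2n\rfloor$ and $k=\lfloor\frac12(1+\delta)\log_2n\rfloor$. The deck has $O(n^\delta)$ blocks, and (4.5) rules out a cutoff.

In (b), suppose that the condition fails. Pass to a subsequence along which $\log N_c/\log n$ has a limit $\gamma_c$ for every $c$, with at least two of the limits positive. Rename the labels so that 2 is the most frequent, and 1 is the least frequent of the other labels with $\gamma_c>0$. The labels with $\gamma_c=0$ account for $q=n^{o(1)}$ cards in all.

Arrange the tail as follows. First come the remaining cards labeled 1. Then come the remaining cards labeled 2, divided into $q+1$ nearly equal blocks by those $q$ cards. Each other label follows in a single block. Then $r(T)=N^{o(1)}$. A pair in (1.2) either includes a card whose label occurs at least $N-m$ times in $T$, or has $j-i\ge n^{1-o(1)}$. So $\Lambda(T)=N^{1-o(1)}$.

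Take $K_1=\lfloor\log_2(n/N^{0.3})\rfloor$ and $k=\lfloor\log_2(n/N^{0.4})\rfloor$. Conditions (4.1) and (4.2) hold, and the right-hand side of (4.5) tends to $(1-0.3\gamma_1)/(1-0.4\gamma_1)>1$. □

**5. Card games.** In a game played from a large shoe, the labels may be the two colors, the four suits or the thirteen ranks. Each label then occupies a fixed fraction of the shoe, so that $N$ and $\Lambda$ are of order $n$. If the cards are gathered in a bounded number of blocks, in any order and of any lengths, Theorem 3.3 gives a cutoff at $\frac12\log_2n$ with a bounded window. Rearranging the top of a sorted shoe, as in Theorem 4.2, removes the cutoff. It can make the ratio $t(0.1)/t(0.9)$ tend to $3/2$, or produce any other nonincreasing profile between $\frac12\log_2n$ and $\frac34\log_2n$ shuffles.

A player who follows one card is in the opposite situation. If the card starts in position $i\le(n+1)/2$ of a deck with $n\ge3$, then $r\le3$ and $\Lambda=i$. The mixing time is $\log_2n-\frac12\log_2i+O(1)$. This interpolates between the time $\log_2n$ proved in [1] for a card at one end and the time $\frac12\log_2n$ stated there for a card in the bulk. By Theorem 3.3, there is a cutoff whenever $n^{o(1)}$ cards are followed, wherever they start and whichever of them are treated as equal.

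The constants in our bounds are too large to be informative for 52 cards, where the numerical methods of [5] remain the appropriate tool. Theorem 3.3 also leaves the mixing time undetermined to first order when the number of blocks is a power of $n$, and Theorem 4.2 shows that no single mixing time need exist in that case. We do not know whether the limiting ratio $3/2$ is the largest possible for a deck with equally many red and black cards.
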